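\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{Next-Order Minimal Energy on Self-Similar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the next-order term of the minimal $N$-point Riesz $s$-energy of a strongly separated self-similar set $K\subset\R^d$, for $\max\{0,d-2\}\le s<\dim K$.

For $s>0$ this term is $-cN^{1+\beta}$, where $\beta$ is a multifractal exponent of the equilibrium measure and is always larger than $s/\dim K$. For the logarithmic energy we obtain an expansion up to $o(N)$, whose $N\log N$ term is given by the dimension of harmonic measure. No periodic oscillation occurs at these orders, even on the middle-third Cantor set.

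The proof combines an approximate recursion on the tree of cylinders with a rigidity theorem for the blow-ups of the equilibrium measure.
\end{abstract}
\maketitle

\section{Introduction}

Let $S_1,\dots,S_J$, $J\ge2$, be similarities of $\R^d$ with ratios $r_i\in(0,1)$, and let $K=\bigcup_iS_i(K)$ be their attractor. We assume that the sets $S_i(K)$ are pairwise disjoint, and call $K$ a \emph{self-similar Cantor set}. Its dimension $D$ is given by $\sum_ir_i^D=1$. For a word $w=w_1\cdots w_n$ of length $|w|=n$, put $S_w=S_{w_1}\circ\dots\circ S_{w_n}$ and $r_w=r_{w_1}\cdots r_{w_n}$. The sets $K_w=S_w(K)$ are the \emph{cylinders} of $K$.

Let $k(x)=|x|^{-s}$ if $s>0$, and $k(x)=-\log|x|$ if $s=0$. The \emph{minimal $N$-point energy} of $K$ is
\[\E_s(N):=\min_{x_1,\dots,x_N\in K}\ \sum_{i\ne j}k(x_i-x_j).\]
For a measure $\sigma$, write $U^\sigma=k*\sigma$ and $I(\sigma)=\int U^\sigma d\sigma$. Throughout the paper we assume
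\begin{equation}\label{eq:range}
\max\{0,d-2\}\le s<D.
\end{equation}
For subsets of the line or the plane, these are all the $s\geq 0$ for which $K$ has positive capacity. There is a unique probability measure $\mu$ on $K$ minimizing $I$, the \emph{equilibrium measure}. With $W:=I(\mu)$, the classical theorem of Fekete, P\'olya and Szeg\H{o} states that
\begin{equation}\label{eq:fekete}
\frac{\E_s(N)}{N(N-1)}\quad\text{is non-decreasing and tends to }W,
\end{equation}
see \cite{Landkof,BHSbook}. We are concerned with the next term.

On the sphere of dimension $D$, and for $0<s<D$, the next term has order $N^{1+s/D}$; see \cite{BrHS} for the history and the conjectured constants. Next-order constants were shown to exist by Sandier and Serfaty \cite{SS} and Petrache and Serfaty \cite{PS}, for confining fields whose equilibrium measure has a regular density, and by B\'etermin and Sandier \cite{BS} for the logarithmic energy of the two-sphere. For irregular sets there are estimates in terms of the H\"older exponent of the Green function \cite{Pr1,Pr2}. As far as we know, the next-order term was not known for any self-similar Cantor set. Our main result is the following.

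\begin{thm}\label{thm:riesz}
Let $K$ be a self-similar Cantor set, and let $s>0$ satisfy \eqref{eq:range}. There is a constant $c_s(K)\in(0,\infty)$ such that
\[\E_s(N)=WN^2-c_s(K)\,N^{1+\beta}+o(N^{1+\beta}),\]
where $\beta$ is the unique zero of the function
\begin{equation}\label{eq:pressure}
P(b):=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\mu(K_w)^{1+b}\,r_w^{-s}.
\end{equation}
\end{thm}

\subsection{The exponent}
The case of the sphere suggests the value $\beta=s/D$. This is never correct.

\begin{thm}\label{thm:exponent}
Under \eqref{eq:range}, the local dimension of $\mu$ is almost everywhere equal to a constant $\dim\mu\in(0,D)$. If $s>0$, then
\[\frac sD<\frac s{\dim\mu}\le\beta<1.\]
\end{thm}

For $s=0$, the measure $\mu$ is planar harmonic measure, and the drop of its dimension on Cantor sets goes back to Carleson \cite{Ca}, Makarov and Volberg \cite{MV}, and Volberg \cite{Vo}.

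\subsection{Logarithmic energy and Fekete discriminants}
For $s=0$ we obtain one more term.

\begin{thm}\label{thm:log}
Let $K$ be a self-similar Cantor set in the line or the plane. There is a constant $c_0(K)\in\R$ such that
\[\E_0(N)=WN^2-\frac{N\log N}{\dim\mu}-c_0(K)\,N+o(N).\]
\end{thm}

In terms of the logarithmic capacity $\operatorname{cap}(K)=e^{-W}$, this reads
\[\max_{x_1,\dots,x_N\in K}\ \prod_{i\ne j}|x_i-x_j|=\operatorname{cap}(K)^{N^2}\,N^{N/\dim\mu}\,e^{c_0(K)N+o(N)}.\]

\subsection{Absence of oscillations}
Minimal energy on self-similar sets has mostly been studied for $s>D$. In that range the arithmetic of the ratios matters: if they are all equal and $s$ is large, then $\E_s(N)/N^{1+s/D}$ has no limit, see \cite{RV,AR}. Theorems~\ref{thm:riesz} and~\ref{thm:log} need no assumption on the ratios. When $s<D$, the points are shared between the cylinders according to the masses $\mu(K_w)$, and we prove that the logarithms of these masses never have a lattice structure.

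We compare the minimization problem on $K$ with the problems on the children $K_1,\dots,K_J$. For the intersection pairing on the boundary of a rooted tree, different branches at the root do not interact, and such a recursion is exact \cite{Amini}. In Euclidean space the branches interact at order $N^2$. We subtract a background charge and leave the number of points free, as is usual for jellium \cite{Lewin}. The potential of a minimizer then has a sign, and this forces the remaining interaction to be negligible.

\subsection{Organization of the paper}
Section~\ref{sec:basic} constructs the blow-ups of $\mu$. Section~\ref{sec:rigid} proves their rigidity, and deduces the non-lattice property and Theorem~\ref{thm:exponent}. The recursion is established in Section~\ref{sec:growth}, which ends with the proofs of Theorems~\ref{thm:riesz} and~\ref{thm:log}. Section~\ref{sec:remarks} discusses the hypotheses.

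\section{Blow-ups and their basic properties}\label{sec:basic}

Passing to the affine hull of $K$ preserves \eqref{eq:range}, so we assume that $K$ lies in no affine hyperplane. After rescaling, we also assume $\operatorname{diam}K<1$. Then $k$ is bounded below by a positive constant on $K-K$, and $W>0$. The letters $c,C$ denote positive constants which may depend on the $S_i$, on $s$, and on auxiliary parameters fixed along the way. We put $p_w:=\mu(K_w)$.

\subsection{Potential theory}
If $s=d-2$, let $\X=\R^d$ and $\varrho=1$. If $s>d-2$, we use the extension of Caffarelli and Silvestre \cite{CS}, as in \cite{PS}. Thus we let $\X=\R^d\times\R$, with coordinates $(x,\zeta)$, identify $\R^d$ with $\{\zeta=0\}$, and put
\[\varrho=|\zeta|^a,\qquad a=s-d+1\in(-1,1).\]
The kernel $k$ is defined on $\X$ by the same formula, and $S_i(x,\zeta):=(S_ix,r_i\zeta)$. In both cases $\dim\X\ge2$, and there is $c_*>0$ such that
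\begin{equation}\label{eq:gauss}
\int_\X\nabla U^\sigma\cdot\nabla\varphi\ \varrho=c_*\int\varphi\,d\sigma
\end{equation}
for every $\varphi\in C_c^\infty(\X)$ and every compactly supported signed measure $\sigma$ on $\R^d$.

By a \emph{solution} we mean a smooth weak solution of $\operatorname{div}(\varrho\nabla f)=0$ on an open subset of $\X$. Composition with $S_i$ preserves solutions. We use the Harnack inequality of Fabes, Kenig and Serapioni \cite{FKS}: if $L$ is a compact subset of a connected open set $O$, then $\max_Lf\le C_{L,O}\min_Lf$ for every non-negative solution $f$ on $O$. It implies the strong maximum principle.

The function
\[u:=W-U^\mu\]
is a solution outside $K$. For $x\in K$ and $\rho<1$, the set $K\cap B(x,\rho)$ contains a cylinder with ratio at least $c\rho$. By Wiener's criterion \cite[Ch.~V]{Landkof}, every point of $K$ is therefore regular, that is, $u=0$ on $K$. By the continuity principle \cite[Ch.~I]{Landkof}, $u$ is continuous on $\X$. If $0\le\nu\le C\mu$, then $U^\nu$ is continuous as well, since $U^\nu$ and $U^{C\mu-\nu}$ are lower semicontinuous and their sum is continuous.

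Let $\delta$ be the least distance between two of the sets $K_i$, and put
\[K^*:=\bigcup_w\bigl(S_w^{-1}K\setminus K\bigr)=\bigcup_{v}\bigcup_{i=1}^JS_v^{-1}\bigl(S_i^{-1}K\setminus K\bigr).\]
The compact set with index $(v,i)$ is at distance at least $\delta/r_v$ from $K$. So the union is locally finite, and $K^*$ and $K\cup K^*$ are closed and zero-dimensional. Such sets do not disconnect any connected open subset of $\X$ \cite[Ch.~IV]{HW}. In particular $\X\setminus K$ is connected, and $u>0$ there by the maximum principle.

\begin{prop}\label{prop:mass}
Let $\sigma$ be a compactly supported signed measure on $\R^d$ with continuous potential, and let $f=\mathrm{const}-U^\sigma$. Let $O$ be an open neighborhood of a cylinder $A$ with $O\cap\operatorname{supp}\sigma\subset A$. If $f\ge0$ on $O$ and $f=0$ on $A$, then $\sigma|_A\ge0$.
\end{prop}

\begin{proof}
The hypotheses pass to the subcylinders of $A$, so it suffices to show $\sigma(A)\ge0$. Take $0\le\eta\in C_c^\infty(O)$ equal to $1$ near $A$, and a smooth non-increasing function $\vartheta$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. The function $\eta\,\vartheta(f/\epsilon)$ is smooth and equals $1$ near $A$. By \eqref{eq:gauss},
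\[c_*\sigma(A)=-\frac1\epsilon\int\eta\,\vartheta'(f/\epsilon)|\nabla f|^2\varrho-\int\vartheta(f/\epsilon)\,\nabla f\cdot\nabla\eta\ \varrho.\]
The first term is non-negative. The second tends to $0$ with $\epsilon$, because $\nabla f$ vanishes at the zeros of $f$ in $O\setminus A$.
\end{proof}

\subsection{Convergence of the blow-ups}
For a word $w$ with $p_w>0$, define
\[\mu^w:=p_w^{-1}(S_w^{-1})_*\mu,\qquad m_w:=\mu^w|_K,\qquad u_w:=r_w^sp_w^{-1}\,u\circ S_w.\]
Then $m_w$ is a probability measure on $K$, and $u_w=\mathrm{const}-U^{\mu^w}$. Let $\Omega$ be the open $\delta/2$-neighborhood of $K$ in $\X$. For two measures or two non-negative functions, $f=e^{O(\epsilon)}g$ means $e^{-C\epsilon}g\le f\le e^{C\epsilon}g$, and $f\asymp g$ means $f=e^{O(1)}g$.

For planar harmonic measure, the next statement is the Gibbs property of \cite{Ca,MV}, and we use the same method.

\begin{prop}\label{prop:gibbs}
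All the $p_w$ are positive. There is $\theta\in(0,1)$ such that for all words $v,w$,
\[m_{vw}=e^{O(\theta^{|w|})}m_w,\qquad\text{and}\qquad u_{vw}=e^{O(\theta^{|w|})}u_w\quad\text{on }\Omega.\]
In particular, $m_v\asymp\mu$, and $u_v\asymp u$ on $\Omega$.
\end{prop}

\begin{proof}
Fix an open ball $B\supset\overline\Omega$. Let $C_0>1$ be a Harnack constant for $\partial\Omega$ in the connected open set $B\setminus(K\cup K^*)$.

The function $u\circ S_v$ is a positive solution on this open set, and vanishes on $K$. Hence $u\circ S_v\asymp\lambda_vu$ on $\partial\Omega$ for some $\lambda_v>0$, and the same holds on $\Omega$ by the maximum principle. Proposition~\ref{prop:mass} gives $r_v^{-s}((S_v^{-1})_*\mu)|_K\asymp\lambda_v\mu$. Thus $p_v>0$ and $\lambda_v\asymp r_v^{-s}p_v$. This proves the last assertion, and with it the proposition for words $w$ of bounded length.

Choose $n_0$ such that $S_wB\subset\Omega$ whenever $|w|\ge n_0$. For such $w$, let $\lambda_-$ and $\lambda_+$ be the infimum and supremum of $u_v/u$ on $S_wB\setminus K$. Let $\lambda'_-$ and $\lambda'_+$ be its extrema on $S_w(\partial\Omega)$. Harnack's inequality for $(u_v-\lambda_-u)\circ S_w$ and $u\circ S_w$ gives $\lambda'_+-\lambda_-\le C_0^2(\lambda'_--\lambda_-)$, whence
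\[\lambda'_+-\lambda'_-\le(1-C_0^{-2})(\lambda_+-\lambda_-).\]
By the maximum principle, $\lambda'_-u\le u_v\le\lambda'_+u$ on $S_w\Omega$, which contains $S_{ww'}B$ when $|w'|=n_0$. So the oscillation of $u_v/u$ on $S_wB\setminus K$ is $O(\theta^{|w|})$ for some $\theta<1$.

Since $u_v\asymp u$, there is $\lambda>0$ with $u_v=e^{O(\theta^{|w|})}\lambda u$ on $S_w\Omega$. By Proposition~\ref{prop:mass}, $m_v=e^{O(\theta^{|w|})}\lambda\mu$ on $K_w$. We conclude using the identities
\begin{equation}\label{eq:cocycle}
m_v|_{K_w}=m_v(K_w)\,(S_w)_*m_{vw},\qquad u_{vw}=\frac{r_w^s}{m_v(K_w)}\,u_v\circ S_w.\qedhere
\end{equation}
\end{proof}

Let $\Sigma$ be the compact space of left-infinite words $\xi=\cdots\xi_2\xi_1$. The distance between two such words is $\theta^n$, where $n$ is the length of their longest common suffix. Write $\xi|n=\xi_n\cdots\xi_1$ and $\one=\cdots111$.

\begin{defn}\rm
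The \emph{blow-ups} along $\xi\in\Sigma$ are
\[m_\xi:=\lim_nm_{\xi|n},\qquad u_\xi:=\lim_nu_{\xi|n},\qquad K^\xi:=\bigcup_nS_{\xi|n}^{-1}K.\]
For a finite or left-infinite word $\xi$, put $p(\xi,w):=m_\xi(K_w)$ and $\ell(\xi,w):=-\log p(\xi,w)$.
\end{defn}

By Proposition~\ref{prop:gibbs}, the densities $dm_{\xi|n}/d\mu$ converge in $L^\infty(\mu)$, and $u_{\xi|n}$ converges uniformly on $\Omega$. By \eqref{eq:cocycle}, it converges uniformly on each of the sets $S_{\xi|j}^{-1}\Omega$, and every compact subset of $\X$ lies in one of these. Proposition~\ref{prop:gibbs} and \eqref{eq:cocycle} remain true with $\xi$ in place of $v$. It follows that $u_\xi$ is continuous, and that its zero set is exactly $K^\xi$. We also have
\begin{equation}\label{eq:p}
p(\xi,vw)=p(\xi,v)\,p(\xi v,w),\qquad p(\xi,w)\asymp p_w,\qquad c\le p(\xi,i)\le1-c.
\end{equation}
Finally, $\ell(\cdot,w)$ is Lipschitz on $\Sigma$, with a constant independent of $w$.

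\subsection{Transfer operators}\label{sec:transfer}
We recall the Ruelle--Perron--Frobenius theorem \cite[Ch.~2]{PP}. If the functions $e(\cdot,i)$ are positive and H\"older on $\Sigma$, the operator $f\mapsto\sum_ie(\xi,i)f(\xi i)$ has a positive H\"older eigenfunction. If moreover $\sum_ie(\xi,i)=1$, it has a unique invariant probability measure, which has full support, and the iterates of a H\"older function converge uniformly and exponentially fast to its mean.

Let $\psi_b$ be a positive eigenfunction for the weights $p(\xi,i)^{1+b}r_i^{-s}$. By \eqref{eq:p}, the limit \eqref{eq:pressure} exists, the eigenvalue is $e^{P(b)}$, and the sum in \eqref{eq:pressure} is comparable to $e^{nP(b)}$. The same bounds show that $P$ is continuous and strictly decreasing.

If $s=0$, the zero of $P$ is $\beta=0$. If $s>0$, then $P(0)>0$, while
\[\sum_{|w|=n}p_w^2r_w^{-s}\le\sum_{|w|=n}I(\mu|_{K_w})\longrightarrow0\]
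by dominated convergence. So $P(1)<0$, and $0<\beta<1$. In both cases we put
\begin{equation}\label{eq:q}
q(\xi,w):=p(\xi,w)^{1+\beta}\,r_w^{-s}\,\frac{\psi_\beta(\xi w)}{\psi_\beta(\xi)}\qquad(\xi\in\Sigma).
\end{equation}
Then $\sum_iq(\xi,i)=1$ and $q(\xi,vw)=q(\xi,v)q(\xi v,w)$. For $s=0$ we take $\psi_0=1$, so that $q=p$.

\section{What does a blow-up know about its surroundings?}\label{sec:rigid}

The measure $m_\xi$ is carried by $K$. We show that it nevertheless determines the whole unbounded set $K^\xi$. The use of analytic continuation for such a purpose goes back to \cite{MV,Vo}.

\subsection{Rigidity}

\begin{thm}\label{thm:rigid}
Let $\xi,\xi'\in\Sigma$. If $m_\xi=m_{\xi'}$, then $K^\xi=K^{\xi'}$.
\end{thm}

The proof rests on two claims.

\begin{claim}\label{cl:analytic}
The function $g_\xi:=u_\xi+U^{m_\xi}$ is a real-analytic solution on $\X\setminus K^*$.
\end{claim}

\begin{proof}
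It is the locally uniform limit, along $w=\xi|n$, of the solutions $g_w=\mathrm{const}-U^{\sigma_w}$, where $\sigma_w=\mu^w-m_w$ is a positive measure on $K^*$.

For $R\ge2$, let $v$ be the shortest suffix of $w$ with $\delta/r_v>R$, or $v=w$ if there is none. Then $|v|\le C\log R$, and the points of $S_w^{-1}K$ within distance $R$ of $K$ belong to $S_v^{-1}K$. By \eqref{eq:p}, $\mu^w(S_v^{-1}K)\le C^{|v|}$. So the $R$-neighborhood of $K$ has $\sigma_w$-mass at most $R^\kappa$, with $\kappa>0$ independent of $w$.

For multi-indices $\gamma\neq 0$, Cauchy's estimates give $|\partial^\gamma k(z)|\le C^{|\gamma|}|\gamma|!\,|z|^{-s-|\gamma|}$. On a closed ball $L\subset\X\setminus K^*$, we deduce
\[|\partial^\gamma g_w|\le C_L^{|\gamma|}\,|\gamma|!\qquad\text{for }|\gamma|\ge\kappa+1,\]
uniformly in $w$. The $g_w$ are uniformly bounded on $L$, so the remaining derivatives are bounded by interpolation. Hence all derivatives converge, and the limit is an analytic solution.
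\end{proof}

\begin{claim}\label{cl:unique}
Let $g$ be real-analytic on a neighborhood of $K$ in $\R^d$. If $g=0$ on $K$, then $g$ vanishes identically near some point of $K$.
\end{claim}

\begin{proof}
Otherwise $g$ has a finite order of vanishing at each point of $K$. Take $x\in K$ where this order $n\ge1$ is smallest. Some derivative $f$ of $g$ of order $n-1$ satisfies $\nabla f(x)\ne0$, and $f=0$ on $K$. Let $w$ run through the words with $x\in K_w$. By Taylor's formula, a subsequence of $r_w^{-1}f\circ S_w$ converges on $K$ to the restriction of a non-constant affine function. So $K$ lies in a hyperplane, which we have excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The function $g=u_\xi-u_{\xi'}=g_\xi-g_{\xi'}$ is an analytic solution on $\X\setminus K^*$, and vanishes on $K$. By Claim~\ref{cl:unique}, it vanishes on a neighborhood in $\R^d$ of some $x_0\in K$.

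If $\X=\R^d\times\R$, then $g$ is even in $\zeta$. Writing $g=\sum_jf_j(x)\zeta^{2j}$ near $x_0$, we have $f_0=0$, and the equation gives
\[(2j+2)(2j+1+a)f_{j+1}=-\Delta f_j.\]
As $a>-1$, all the $f_j$ vanish.

In both cases, $g=0$ near $x_0$ in $\X$. Since $\X\setminus K^*$ is connected and dense, $u_\xi=u_{\xi'}$ everywhere. Their zero sets are $K^\xi$ and $K^{\xi'}$.
\end{proof}

\begin{cor}\label{cor:memory}
For every finite word $w$, the map $\xi\mapsto m_{\xi w}$ is non-constant on $\Sigma$.
\end{cor}

\begin{proof}
Otherwise $K^{\xi w}=S_w^{-1}K^\xi$ is independent of $\xi$, so all the $K^\xi$ are equal to one closed totally disconnected set $K'\supset K$. Since $K^{\xi i}=S_i^{-1}K^\xi$, each $S_i$ belongs to the group $\Gamma$ of similarities of $\R^d$ which map $K'$ onto itself.

This is a closed subgroup of a Lie group. Its identity component fixes every point of $K'$, and so is trivial. Hence $\Gamma$ is discrete. Let $x_1\in K_1$ be the fixed point of $S_1$. The maps $S_1^nS_2S_1^{-n}\in\Gamma$ have the same ratio, and send $x_1$ to the distinct points $S_1^nS_2x_1$ of $K$. They form an infinite relatively compact subset of $\Gamma$, a contradiction.
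\end{proof}

\subsection{The non-lattice property}
Put $\ell_1:=\ell(\one,1)$. For every $\xi\in\Sigma$ we have $\ell(\xi1^j,1)=\ell_1+O(\theta^j)$, so $\ell(\xi,1^n)-n\ell_1$ converges. In particular, for a finite word $v$ we can define
\[\lambda(v):=\lim_{n\to\infty}\bigl(\ell(\one,v1^n)-n\ell_1\bigr).\]

\begin{prop}\label{prop:nonlattice}
The numbers $\lambda(v)$ do not all lie in a discrete subgroup of $\R$.
\end{prop}

\begin{proof}
Suppose they lie in $\epsilon\mathbb Z$, with $\epsilon>0$. Fix a long word $w$. For any word $w'$, put $\xi=\one w$, $\xi'=\one w'w$, and $\rho(v)=\ell(\xi,v)-\ell(\xi',v)$. If $w$ is long enough, then $|\rho(v)|\le\epsilon/3$ for all $w'$ and $v$. We have
\[\lim_n\rho(v1^n)=\lambda(wv)-\lambda(w'wv)-\ell(\one,w)+\ell(\one,w'w).\]
As $v$ varies, this stays in one coset of $\epsilon\mathbb Z$. It is therefore equal to a constant $\rho_0$.

By \eqref{eq:p}, $\rho(v1^n)-\rho(v)=O(\theta^{|v|})$ uniformly in $n$. So $m_{\xi'}(K_v)=e^{\rho_0+O(\theta^{|v|})}m_\xi(K_v)$. Subdividing a cylinder into arbitrarily small ones, we get $m_{\xi'}=e^{\rho_0}m_\xi$, and thus $m_{\xi'}=m_\xi$. The words $\one w'$ are dense in $\Sigma$, so this contradicts Corollary~\ref{cor:memory}.
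\end{proof}

\subsection{Proof of Theorem~\ref{thm:exponent}}
Let $\pi$ be the invariant measure for the weights $p(\xi,i)$, and set
\[h:=\int\sum_ip(\xi,i)\,\ell(\xi,i)\,d\pi(\xi),\qquad\chi:=\int\sum_ip(\xi,i)\log\frac1{r_i}\,d\pi(\xi).\]
Both numbers are positive. For $x\in K$, let $w_n$ be the word of length $n$ with $x\in K_{w_n}$. If $\xi$ has law $\pi$, and $x$ has law $m_\xi$ given $\xi$, then $(\xi w_n)_n$ is a stationary Markov chain. It is ergodic because $\pi$ is unique. Birkhoff's theorem and $m_\xi\asymp\mu$ give
\[-\tfrac1n\log p_{w_n}\to h,\qquad-\tfrac1n\log r_{w_n}\to\chi\qquad\text{for $\mu$-almost every }x.\]
As the $K_i$ are disjoint, the local dimension of $\mu$ is $h/\chi$ almost everywhere.

We have $\sum_ip(\xi,i)\log\bigl(p(\xi,i)/r_i^D\bigr)\ge0$, with equality only if $p(\xi,i)=r_i^D$ for all $i$. Hence $h\le D\chi$. Since $\pi$ has full support, equality would give $p(\xi,w)=r_w^D$ for all $\xi$ and $w$, contrary to Corollary~\ref{cor:memory}. So $\dim\mu<D$.

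Finally, Jensen's inequality for the weights $p_w$ gives $P(b)\ge s\chi-bh$. Thus $\beta\ge s\chi/h$. The bound $\beta<1$ was proved in Section~\ref{sec:transfer}.\qed

\section{Growth of the energy defect: splitting and renewal}\label{sec:growth}

\begin{defn}\rm
Let $\nu$ be a positive measure with bounded density with respect to $\mu$. For a finite set $Y\subset K$, put
\[F(Y,\nu):=\sum_{\substack{x,y\in Y\\x\ne y}}k(x-y)-2\sum_{x\in Y}U^\nu(x)+I(\nu).\]
The \emph{defect} of $\nu$ is $\Phi(\nu):=-\min_YF(Y,\nu)$, the minimum being taken over finite subsets of $K$ of all cardinalities.
\end{defn}

We have $F(Y,\nu)\ge c|Y|(|Y|-1)-2|Y|\max_KU^\nu$. So the minimum is attained, and the size of a minimizer is bounded in terms of $\|d\nu/d\mu\|_\infty$. It follows that $\Phi(tm_\xi)$ is continuous in $(t,\xi)\in(0,\infty)\times\Sigma$.

Let $\nu\le\nu'$, and let $Y'$ be a Poisson process with intensity $\nu'-\nu$. Expanding the sums shows that $F(Y\cup Y',\nu')$ has expectation $F(Y,\nu)$. Since $\Phi(0)=0$, we get
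\begin{equation}\label{eq:mono}
0\le\Phi(\nu)\le\Phi(\nu')\qquad\text{for }\nu\le\nu'.
\end{equation}
Put $\mathcal D(n):=Wn^2-\E_s(n)$, with $\E_s(0)=\E_s(1)=0$. As $U^\mu=W$ on $K$,
\begin{equation}\label{eq:canon}
\Phi(t\mu)=\max_{n\ge0}\bigl(\mathcal D(n)-W(n-t)^2\bigr).
\end{equation}
By \eqref{eq:fekete}, this is $o(t^2)$. By \eqref{eq:mono} and $m_\xi\le C\mu$,
\begin{equation}\label{eq:weak}
\Phi(tm_\xi)=o(t^2)\qquad\text{uniformly in }\xi.
\end{equation}

\subsection{Splitting at the root}
Put $\iota=1$ if $s=0$, and $\iota=0$ otherwise.

\begin{thm}\label{thm:split}
Let $\xi$ be a finite or left-infinite word, and let $t>0$. Put $\Phi_0=\Phi(tm_\xi)$, and $\Phi_i=\Phi\bigl(tp(\xi,i)m_{\xi i}\bigr)$ for $1\le i\le J$. Then
\[\Bigl|\Phi_0-\sum_{i=1}^J\Bigl(r_i^{-s}\Phi_i+\iota\,t\,p(\xi,i)\log\frac1{r_i}\Bigr)\Bigr|\le C\Bigl(1+\frac1{t^2}\sum_{i=0}^J\Phi_i^2\Bigr).\]
\end{thm}

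We first control the potential of a minimizer. In the \emph{harmonic case}, that is, when $s=d-2$ or $s=0$, we have $\varrho=1$ and solutions are harmonic functions on $\X$. In the remaining \emph{fractional case}, we put $\alpha=d-s\in(0,2)$.

\begin{prop}\label{prop:field}
Let $Y$ be a minimizer for $\nu=tm_\xi$. Put $\tau=\sum_{x\in Y}\delta_x-\nu$ and $Q=|Y|-t$. Then $0\le Q\le C\Phi(\nu)/t$. Moreover:
\begin{itemize}
\item[(1)] in the harmonic case, $\max_L|U^\tau|\le C_LQ$ for every compact $L\subset\X\setminus K$;
\item[(2)] in the fractional case, $\int_{\R^d}|U^\tau(x)|(1+|x|)^{-d-\alpha}dx\le CQ$.
\end{itemize}
\end{prop}

\begin{proof}
Adding a point $y\in K\setminus Y$ changes $F$ by $2U^\tau(y)$. Hence $U^\tau\ge0$ on $K$, with the value $+\infty$ on $Y$. Removing a point $x\in Y$ changes $F$ by $-2e_x$, where $e_x=\sum_{y\in Y\setminus\{x\}}k(x-y)-U^\nu(x)$. Hence $e_x\le0$. The identity
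\[F(Y,\nu)=\sum_{x\in Y}e_x-\int U^\tau d\nu\]
now gives $\int U^\tau d\nu\le\Phi(\nu)$. On the other hand, $\int U^\tau d\mu=\int U^\mu d\tau=WQ$. Since $\nu\ge ct\mu$, the bounds on $Q$ follow.

(1) The function $f=U^\tau+Qu=QW+U^{\tau-Q\mu}$ is lower semicontinuous, non-negative on $K$, and harmonic outside $K$. As $\tau-Q\mu$ has total mass zero, $f$ tends to $QW$ at infinity, and has mean $QW$ on any sphere enclosing $K$. The minimum principle gives $f\ge0$. Harnack's inequality in the connected set $\X\setminus K$ then gives $f\le C_LQ$ on $L$. Since $u$ is bounded on $L$, the assertion follows.

(2) Here $U^\tau$ is lower semicontinuous on $\X$, is a solution outside $K$, and tends to $0$ at infinity. So $U^\tau\ge0$ by the minimum principle. Let $B_R\subset\R^d$ be a ball containing $K$ in its interior, centered at $0$ and of radius $R$. Its equilibrium measure has density proportional to $(R^2-|x|^2)^{-\alpha/2}$, and its potential is constant on $B_R$, of order $R^{-s}$ \cite[Ch.~II]{Landkof}. The density is at least $cR^{-d}$. Integrating $U^\tau$ against this measure, we get $\int_{B_R}U^\tau dx\le CQR^\alpha$. Summing over dyadic values of $R$ proves (2).
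\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\nu=tm_\xi$ and $\nu_i=tp(\xi,i)m_{\xi i}$, so that $\nu=\sum_i(S_i)_*\nu_i$. Write a finite set $Y\subset K$ as $\bigcup_iS_iY_i$ with $Y_i\subset K$. Let $\tau=\sum_{x\in Y}\delta_x-\nu$, $\tau_i=\tau|_{K_i}$, and $Q_i=\tau(K_i)$. The scaling of the kernel gives
\begin{equation}\label{eq:split}
F(Y,\nu)=\sum_i\Bigl(r_i^{-s}F(Y_i,\nu_i)+\iota\bigl(Q_i^2-Q_i-tp(\xi,i)\bigr)\log\frac1{r_i}\Bigr)+\sum_{i\ne j}I_{ij},
\end{equation}
where $I_{ij}=\iint k(x-y)\,d\tau_i(x)\,d\tau_j(y)$.

\begin{claim}\label{cl:cross}
If each $Y_i$ is a minimizer for $\nu_i$, then $|I_{ij}|\le C\Phi_i\Phi_j/t^2$. If $Y$ is a minimizer for $\nu$, then $|I_{ij}|\le C\Phi_0^2/t^2$.
\end{claim}

\begin{proof}
We work on $\X$ in the harmonic case, and on $\R^d$ in the fractional case. Let $\Lambda$ be the multiple of $-\Delta$, respectively of $(-\Delta)^{\alpha/2}$, such that $\varphi=k*\Lambda\varphi$ for all test functions $\varphi$. Fix test functions $\eta_i$ with disjoint supports, such that $\eta_i=1$ near $K_i$. For $i\neq j$, the function $G(x,y)=\eta_i(x)\eta_j(y)k(x-y)$ is smooth and compactly supported. With $\Psi=\Lambda_x\Lambda_yG$, we have for all signed measures $\sigma,\sigma'$ on $K$
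\begin{equation}\label{eq:bilinear}
\iint G\,d\sigma\,d\sigma'=\iint\Psi(x,y)\,U^\sigma(x)\,U^{\sigma'}(y)\,dx\,dy.
\end{equation}

In the harmonic case, $\Psi$ is bounded and supported in $\operatorname{supp}\nabla\eta_i\times\operatorname{supp}\nabla\eta_j$. Both factors are compact and disjoint from $K$. In the fractional case, the singular integral formula for $\Lambda$ gives $|\Lambda\varphi(x)|\le C\|\varphi\|_{C^2}(1+|x|)^{-d-\alpha}$ for $\varphi$ supported in a fixed ball. Applying this in each variable yields
\[|\Psi(x,y)|\le C(1+|x|)^{-d-\alpha}(1+|y|)^{-d-\alpha}.\]

The left side of \eqref{eq:bilinear} equals $I_{ij}$ both for $(\sigma,\sigma')=(\tau_i,\tau_j)$ and for $(\sigma,\sigma')=(\tau,\tau)$. For the first assertion, make the first choice, and apply Proposition~\ref{prop:field} to $Y_i$ and $Y_j$ after changing variables by $S_i$ and $S_j$. When $s=0$, this change adds the harmless constant $Q_i\log(1/r_i)$ to the $i$-th potential. For the second assertion, make the second choice and apply Proposition~\ref{prop:field} to $Y$.
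\end{proof}

Taking minimizers $Y_i$ in \eqref{eq:split}, and using $0\le Q_i\le C\Phi_i/t$, we get the required lower bound for $\Phi_0$. Taking a minimizer $Y$, and using $F(Y_i,\nu_i)\ge-\Phi_i$ and $Q_i^2-Q_i\ge-1/4$, we get the upper bound.
\end{proof}

\subsection{A first bound on the defect}
From now on, fix $b$ with $\beta<b<(1+\beta)/2$.

\begin{prop}\label{prop:bound}
For every finite or left-infinite word $\xi$ and all $t\ge1$, we have $\Phi(tm_\xi)\le Ct^{1+b}$, and
\begin{equation}\label{eq:rec}
\Phi(tm_\xi)=\sum_i\Bigl(r_i^{-s}\,\Phi\bigl(tp(\xi,i)m_{\xi i}\bigr)+\iota\,t\,p(\xi,i)\log\frac1{r_i}\Bigr)+O(t^{2b}).
\end{equation}
\end{prop}

\begin{proof}
Since $P(b)<0$, we can choose $\epsilon\in(0,1)$ with $\rho:=e^{P(b)}(1+\epsilon)/(1-\epsilon)<1$. By Theorem~\ref{thm:split} and \eqref{eq:weak}, there is $t_0$ such that for $t\ge t_0$ and $\xi\in\Sigma$, we have $tp(\xi,i)\ge1$ and
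\[(1-\epsilon)\Phi_0\le(1+\epsilon)\sum_{i=1}^Jr_i^{-s}\Phi_i+Ct.\]
We claim that $\Phi(tm_\xi)\le A\psi_b(\xi)t^{1+b}$ for all $t\ge1$, if $A$ is large enough. This is clear for $t\le t_0$. If $t\ge t_0$ and the bound holds on $[1,(1-c)t]$, with $c$ as in \eqref{eq:p}, then
\[\Phi_0\le\rho A\psi_b(\xi)t^{1+b}+Ct\le A\psi_b(\xi)t^{1+b}.\]
The claim follows by induction. Finite words are covered by \eqref{eq:mono}. Theorem~\ref{thm:split} now gives \eqref{eq:rec}.
\end{proof}

\subsection{Convergence in the renewal equation}
The next statement is a variant of Lalley's renewal theorem \cite{Lalley}. We prove the form we need by the maximum principle argument of \cite[Ch.~XI]{Feller}.

\begin{prop}\label{prop:renewal}
Let $Z$ be continuous on $\R\times\Sigma$. Assume that for some $\epsilon>0$,
\[Z(T,\xi)=\sum_iq(\xi,i)\,Z\bigl(T-\ell(\xi,i),\xi i\bigr)+O(e^{-\epsilon T})\qquad\text{for }T\ge0.\]
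Then $Z(T,\xi)$ converges to a constant as $T\to+\infty$, uniformly in $\xi$.
\end{prop}

\begin{proof}
By \eqref{eq:p}, the $\ell(\xi,i)$ lie in an interval $[\ell_-,\ell_+]$ with $\ell_->0$. For $T>R\ge1$, let $\mathcal C$ be the finite set of words $w$ which satisfy $T-\ell(\xi,w)\le R$, and have no proper prefix with this property. We iterate the equation down to $\mathcal C$. The errors along each branch are dominated by a geometric series, so
\begin{equation}\label{eq:cut}
Z(T,\xi)=\sum_{w\in\mathcal C}q(\xi,w)\,Z\bigl(T-\ell(\xi,w),\xi w\bigr)+O(e^{-\epsilon R}).
\end{equation}
The weights sum to $1$, and the arguments lie in the window $[R-\ell_+,R]\times\Sigma$. Hence $Z$ is bounded for $T\ge0$. Put
\[M_-=\liminf_{T\to+\infty}\min_\xi Z(T,\xi),\qquad M_+=\limsup_{T\to+\infty}\max_\xi Z(T,\xi).\]
Formula \eqref{eq:cut} also shows that
\begin{equation}\label{eq:window}
\min_{[R-\ell_+,R]\times\Sigma}Z\le M_-+O(e^{-\epsilon R}).
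\end{equation}

\begin{claim}
The function $Z$ is uniformly continuous on $[0,\infty)\times\Sigma$.
\end{claim}

\begin{proof}
Fix a large $R$. It suffices to consider $T>R$. If $(T',\xi')$ is close to $(T,\xi)$, then $\ell(\xi',w)-\ell(\xi,w)$ is close to $0$ and $q(\xi',w)/q(\xi,w)$ is close to $1$, uniformly in $w$. Thus \eqref{eq:cut} holds for $(T',\xi')$ with the same set $\mathcal C$. The two sums are close, by uniform continuity of $Z$ on $[R-\ell_+-1,R+1]\times\Sigma$. The remaining error $O(e^{-\epsilon R})$ is arbitrarily small.
\end{proof}

Choose $T_j\to+\infty$ and $\xi^j\to\xi^0$ with $Z(T_j,\xi^j)\to M_+$. Along a subsequence, $Z(T_j+\cdot,\cdot)$ converges locally uniformly to a uniformly continuous function $H\le M_+$ on $\R\times\Sigma$. It satisfies $H(0,\xi^0)=M_+$, and solves the renewal equation without error term. Consequently,
\begin{equation}\label{eq:propagate}
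0\le M_+-H\bigl(T-\ell(\xi,w),\xi w\bigr)\le\frac{M_+-H(T,\xi)}{q(\xi,w)}.
\end{equation}

\begin{claim}\label{cl:limit}
As $T\to-\infty$, $H(T,\xi)$ tends to $M_+$ uniformly in $\xi$.
\end{claim}

\begin{proof}
Let $\mathcal A$ be the set of $y\in\R$ such that $H(-y-n\ell_1,\one)\to M_+$ as $n\to\infty$. It is $\ell_1$-periodic, and closed by uniform continuity. Applying \eqref{eq:propagate} at $(0,\xi^0)$ with $w=1^n$ shows that $\mathcal A$ contains $\lim_n(\ell(\xi^0,1^n)-n\ell_1)$.

Let $y\in\mathcal A$, and apply \eqref{eq:propagate} at $(-y-n\ell_1,\one)$ with $w=v1^j$. Letting first $n$ and then $j$ tend to infinity, we get $y+\lambda(v)\in\mathcal A$. The closed semigroup generated by the $\lambda(v)$ in the circle $\R/\ell_1\mathbb Z$ is a subgroup. It is infinite by Proposition~\ref{prop:nonlattice}, so it is the whole circle. Thus $\mathcal A=\R$.

By uniform continuity, $H(T,\one)\to M_+$ as $T\to-\infty$. By \eqref{eq:propagate}, the same holds for $H(T,\one w)$, for each $w$. The words $\one w$ are dense in the compact space $\Sigma$, and the claim follows.
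\end{proof}

By \eqref{eq:window}, the minimum of $H$ on every window is at most $M_-$. Claim~\ref{cl:limit} therefore gives $M_+\le M_-$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:riesz} and Theorem~\ref{thm:log}}
We first reduce both theorems to the asymptotics of $\Phi(t\mu)$.

\begin{claim}\label{cl:number}
We have $\mathcal D(N)=\Phi(N\mu)+O(N^{2b})$.
\end{claim}

\begin{proof}
Let $n$ be the size of a minimizer for $N\mu$. By \eqref{eq:canon}, $\mathcal D(N)\le\Phi(N\mu)\le\mathcal D(n)$. Propositions~\ref{prop:field} and~\ref{prop:bound}, applied to the empty word, give $N\le n\le N+CN^b$. By \eqref{eq:fekete}, the quotient
\[\frac{\mathcal D(j)}{j(j-1)}=W-\frac{\E_s(j)}{j(j-1)}+\frac W{j-1}\]
is positive and non-increasing in $j\ge2$. So $\mathcal D(n)\le(1+CN^{b-1})\mathcal D(N)$. Since $\mathcal D(N)\le\Phi(N\mu)\le CN^{1+b}$, the claim follows.
\end{proof}

As $2b<1+\beta$, this error is $o(N^{1+\beta})$.

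Now let $t\to\infty$, and put $n=\lfloor\sqrt{\log t}\rfloor$. Then $C^n=t^{o(1)}$ for every constant $C$, and $\theta^n\log t\to0$. In particular $tp_w\to\infty$ uniformly for $|w|\le n$. Iterating \eqref{eq:rec} from the empty word gives
\begin{equation}\label{eq:level}
\Phi(t\mu)=\sum_{|w|=n}\Bigl(r_w^{-s}\,\Phi(tp_wm_w)+\iota\,t\,p_w\log\frac1{r_w}\Bigr)+o(t^{1+\beta}).
\end{equation}
By Proposition~\ref{prop:gibbs} and \eqref{eq:mono}, we have for $|w|=n$
\begin{equation}\label{eq:sandwich}
\Phi\bigl(e^{-C\theta^n}tp_w\,m_{\one w}\bigr)\le\Phi(tp_wm_w)\le\Phi\bigl(e^{C\theta^n}tp_w\,m_{\one w}\bigr),\qquad\frac{p_{wi}}{p_w}=e^{O(\theta^n)}p(\one w,i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
By \eqref{eq:rec} and \eqref{eq:q}, the function
\[Z(T,\xi)=\frac{\Phi(e^Tm_\xi)}{e^{(1+\beta)T}\,\psi_\beta(\xi)}\]
satisfies the hypothesis of Proposition~\ref{prop:renewal}, with $\epsilon=1+\beta-2b$. Let $Z_\infty$ be its limit. Then \eqref{eq:level} and \eqref{eq:sandwich} give
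\[\frac{\Phi(t\mu)}{t^{1+\beta}}=\bigl(Z_\infty+o(1)\bigr)A_n+o(1),\qquad A_n:=\sum_{|w|=n}p_w^{1+\beta}r_w^{-s}\,\psi_\beta(\one w).\]
The eigenfunction equation and \eqref{eq:sandwich} yield $A_{n+1}=e^{O(\theta^n)}A_n$. So $A_n$ converges, and $\Phi(t\mu)/t^{1+\beta}$ has a finite limit $c_s(K)$.

It remains to show that $c_s(K)>0$. For $t>1$, let $\mathcal C$ be the set of words which satisfy $tp_w\le1$, and have no proper prefix with this property. The corresponding cylinders partition $K$, and $tp_w\ge c$ for $w\in\mathcal C$. Independently for each $w\in\mathcal C$, with probability $tp_w$, place one point in $K_w$ with law $p_w^{-1}\mu|_{K_w}$. For this random set $Y$, the expectation of $F(Y,t\mu)$ is $-\sum_{w\in\mathcal C}I(t\mu|_{K_w})$. Therefore
\[\Phi(t\mu)\ge\sum_{w\in\mathcal C}(tp_w)^2r_w^{-s}\ge ct^{1+\beta}\sum_{w\in\mathcal C}q(\one,w)=ct^{1+\beta}.\]
Claim~\ref{cl:number} completes the proof.
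\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Here $\beta=0$ and $q=p$. Recall that $\dim\mu=h/\chi$. The H\"older function
\[f(\xi)=\sum_ip(\xi,i)\Bigl(\log\frac1{r_i}-\frac{\ell(\xi,i)}{\dim\mu}\Bigr)\]
has mean zero for $\pi$. Summing its iterates under the transfer operator, we obtain a continuous function $\phi$ on $\Sigma$ with
\begin{equation}\label{eq:poisson}
\phi(\xi)-\sum_ip(\xi,i)\,\phi(\xi i)=f(\xi).
\end{equation}
By \eqref{eq:rec} and \eqref{eq:poisson}, the function
\[Z(T,\xi)=e^{-T}\Phi(e^Tm_\xi)-\frac T{\dim\mu}-\phi(\xi)\]
satisfies the hypothesis of Proposition~\ref{prop:renewal}, with $\epsilon=1-2b$. Let $Z_\infty$ be its limit. Since $\theta^n\log t\to0$, formulas \eqref{eq:level} and \eqref{eq:sandwich} give
\[\frac{\Phi(t\mu)}t=\frac{\log t}{\dim\mu}+Z_\infty+A_n+o(1),\qquad A_n:=\sum_{|w|=n}p_w\Bigl(\frac{\log p_w}{\dim\mu}+\log\frac1{r_w}+\phi(\one w)\Bigr).\]
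By \eqref{eq:sandwich} and \eqref{eq:poisson}, $A_{n+1}-A_n=O(\theta^n)$. So $A_n$ converges, and Claim~\ref{cl:number} gives the theorem with $c_0(K)=Z_\infty+\lim_nA_n$. The initial rescaling of $K$ changes only this constant.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Euclidean versus ultrametric Cantor sets}
Self-similarity alone does not rule out oscillations. For the kernel $v_p(x-y)$ on $\mathbb Z_p$, the minimal $N$-point energy is $2\sum_{n<N}v_p(n!)$, see \cite{Bh}. By Legendre's formula and Delange's theorem on sums of digits \cite{De}, its term of order $N$ contains a non-constant periodic function of $\log N$. In that setting, all the blow-ups of the equilibrium measure are equal. Corollary~\ref{cor:memory} shows that this cannot happen for Euclidean similarities.

\subsection{The range of the results}
Our argument gives neither a closed formula for $c_s(K)$ nor a rate of convergence. We also do not treat $s<d-2$, where the maximum principle fails and $\mu$ need not have full support. Disjointness of the $K_i$ was used for the Harnack inequality on $\partial\Omega$ and for the smoothness of the kernel $G$ in Claim~\ref{cl:cross}.

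\begin{question}
Does Theorem~\ref{thm:riesz} hold for connected self-similar fractals, such as the Sierpi\'nski gasket?
\end{question}

\end{document}
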